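\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{definition}{Definition}

\begin{document}

\begin{center}{\large WEYL'S LAW FOR NON-SELFADJOINT CANONICAL SYSTEMS\\[3mm]
AND STRINGS OF SMALL ORDER}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quote}\small
\textbf{Abstract.} We find the distribution of eigenvalues of a canonical system whose Hamiltonian is multiplied by a complex function. Under a homogeneity assumption, Weyl's law holds for every non-vanishing $C^1$ multiplier unless the underlying selfadjoint system is transparent in a band of energies. In particular, for strings obeying a local Weyl law of order less than $1/2$, the law extends to all complex $C^1$ densities, and the root functions are complete. The bound $1/2$ is sharp. Further applications concern the Cantor string, a complex Krein--de Branges formula, and ergodic Jacobi matrices.
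\end{quote}
\bigskip

\textbf{Introduction.} Let $H$ be a finite Borel measure on $(0,1)$ whose values are real non-negative $2\times2$ matrices. We call it a Hamiltonian and write $|H|$ for its total trace. For a continuous complex function $\zeta$ on $[0,1]$ consider the equation
\begin{equation}\label{can}
J\,dY=\zeta\,dH\,Y,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
In the variable $x=\tr H((0,t))$ this is an ordinary differential equation, each atom of $H$ becoming an interval where the coefficient is constant. Its transfer matrix across an interval $I$ is denoted by $M(I;\zeta)$ and has determinant $1$. Endpoints of intervals are always taken not to be atoms. When $\zeta$ is a constant, (\ref{can}) is a canonical system. The Krein string $-du'=\zeta u\,d\mu$ is the case
\[ H=\xi\xi^T\mu,\qquad \xi=(1,t-1)^T,\qquad u=y_1+(t-1)y_2,\qquad u'=y_2 . \]

For constant $\zeta$ the growth of $M$, and with it the density of the spectrum, is well understood. The type is given by the Krein--de Branges formula \cite{dB}. Romanov \cite{Ro} estimated the order from above and characterized it for strings, and Langer, Reiffenstein and Woracek \cite{LRW} obtained two-sided estimates for all Hamiltonians. The lower bounds in these works rest on selfadjointness.

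Here we treat the non-selfadjoint problem in which
\[ \zeta=\zeta_z(t)=c(t)z-W(t). \]
Throughout, $c$ and $W$ are \emph{complex} functions in $C^1[0,1]$, and $c$ has no zeros. We fix real unit vectors $p_0,p_1$ and require $Y(0)\in\C p_0$, $Y(1)\in\C p_1$. For strings we take $u(1)=0$ and either $u(0)=0$ or $u'(0)=0$. The eigenvalues are the zeros, counted with multiplicity, of
\[ F(z)=\det\big(M([0,1];\zeta_z)p_0,\ p_1\big). \]
Weyl's law predicts that they can be counted by cutting $[0,1]$ into short pieces and freezing $c$ and $W$ on each. This is false already for the uniform string with an analytic $c$. We show that such a failure forces a very restrictive property on $H$.

Consider a sequence of Hamiltonians $H_n$ and numbers $N_n$ with
\begin{equation}\label{scale}
N_n\asymp\log\|M_n([0,1];i)\|,\qquad \log(2+|H_n|)=o(N_n).
\end{equation}
Large eigenvalues of a single system correspond to $H_n=r_nH$, $r_n\to\infty$, and $W=0$. The second condition then excludes only systems with finite spectrum. Let $S$ be the closure of $\bigcup\supp H_n$. Bounded components of $\R\setminus S$ are called \emph{gaps}. The sequence is \emph{homogeneous} if
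\[ \liminf N_n^{-1}\log\|M_n(I;i)\|>0 \]
for each $I$ whose interior meets $S$. It has \emph{density of states} $\kappa$, a Radon measure on $[0,1]\times\R$, if the counting measure of the zeros of $M_n(I;\cdot)_{11}$, divided by $N_n$, tends vaguely to $\kappa(I\times\cdot)$ for all $I$ with interior endpoints outside a countable set. These zeros are the eigenvalues of the selfadjoint problem on $I$. By interlacing and Helly's theorem, a density of states always exists along a subsequence.

We identify a vector $Y\ne0$ with the point $y_1/y_2$. Let $\dist$ be the hyperbolic distance of curvature $-1$ in $\C_+$, taken to be infinite if one of the points is on the boundary. The Weyl functions of the two halves of the system give points
\[ m_n^-(t)=M_n([0,t];i)p_0,\qquad m_n^+(t)=M_n([t,1];-i)^{-1}p_1 \]
of the closed upper half-plane.

\begin{definition}
Let $I\subset(0,1)$ and $B\subset\R$ be intervals of positive length. The sequence $H_n$ is transparent on $I\times B$ if, along some subsequence,
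\[ \dist\big(M_n([s,t];E)\,m_n^-(s),\ m_n^+(t)\big) \]
is bounded uniformly in $n$, $E\in B$, and $s\le t$ in $I$. It is opaque if there are no such $I$ and $B$.
\end{definition}

Transparency means that the transmission coefficient of $I$ stays bounded below in a whole band of energies.

\begin{theorem}\label{main}
Let $H_n$ be homogeneous and opaque, with density of states $\kappa$. Then for all $c$ and $W$, and all $f\in C_c(\C)$,
\begin{equation}\label{weyl}
\frac1{N_n}\sum_{F_n(z)=0}f(z)\longrightarrow\int f\Big(\frac{E+W(t)}{c(t)}\Big)\,d\kappa(t,E).
\end{equation}
\end{theorem}

The hypotheses involve only the selfadjoint system. The conclusion covers analytic coefficients, and $c$ may wind around the origin any number of times.

Small order makes a system opaque. Say that $H$ obeys a \emph{local Weyl law of order $\rho$} if there are finite measures $\nu_\pm$ with $\supp(\nu_++\nu_-)=\supp H$ such that $M(I;\cdot)_{11}$ has $(\nu_\pm(I)+o(1))r^\rho$ zeros between $0$ and $\pm r$. Again, countably many endpoints may be excluded.

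\begin{theorem}\label{order}
Let $W=0$. Let $H$ be a string or have support $[0,1]$, and let it obey a local Weyl law of order $\rho>0$.

1. Suppose that $\rho<1/2$, or that $\rho<1$ and $\nu_+=\nu_-$. Then for every $c$ the function $F$ has order $\rho$ and completely regular growth, with indicator
\[ \frac{\pi}{\sin\pi\rho}\sum_\pm\int\Re\big(\mp c(t)e^{i\theta}\big)^\rho\,d\nu_\pm(t) \]
(principal branch). For $\theta_1,\theta_2$ outside a countable set, the number of eigenvalues with $|z|<r$ and $\theta_1<\arg z<\theta_2$ equals
\[ r^\rho\sum_\pm\int_{\theta_1<\arg(\pm1/c)<\theta_2}|c|^\rho\,d\nu_\pm+o(r^\rho). \]

2. The last formula can fail for $\rho=1/2$, and for $\rho=1$ with $\nu_+=\nu_-$.
\end{theorem}

Call a string homogeneous if it has infinite support and $r_nH$ is homogeneous whenever $r_n\to\infty$.

\begin{theorem}\label{string}
Suppose that a string obeys a local Weyl law of order $\rho\in(0,1/2)$, or that it is homogeneous and $\supp\mu$ is nowhere dense. Then every sequence $r_nH$, $r_n\to\infty$, is opaque. For every $c$, the root functions of $-du'=zcu\,d\mu$ are complete in $L^2(\mu)$.
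\end{theorem}

Unlike completeness theorems of Keldysh--Lidskii type \cite{GK}, this one does not confine $c$ to a sector.

The failure of Weyl's law far from selfadjointness was studied by Agranovich and Markus \cite{AM} and by Davies \cite{Da}. For regular strings with complex density, Fedoryuk conjectured that there is no general asymptotic formula for the spectrum. Ishkin \cite{Is} confirmed this by characterizing localization near a ray; see \cite{IR} for piecewise analytic coefficients. Weyl's law is restored by random perturbations, as shown by Hager \cite{Ha}, Bordeaux Montrieux \cite{BM}, and Bordeaux Montrieux and Sj\"ostrand \cite{BMS}; see also \cite{GKh} for random Jacobi matrices. Our theorems are deterministic and involve no perturbation. For singular strings, the earlier eigenvalue asymptotics known to us, such as \cite{SV}, concern real weights.

Several ideas below are borrowed. Counting eigenvalues through subharmonic limits of determinants is familiar from \cite{Wi,Ha}. The last step in the proof of Theorem \ref{main} is a simple form of the avalanche principle \cite{GS}. The dichotomy resembles the theorems of Kotani \cite{Ko} and Remling \cite{Re}, where absolutely continuous spectrum forces the absence of reflection. Theorem \ref{order} exploits the classical $\cos\pi\rho$ phenomenon \cite{Le}. The new step consists of Lemmas \ref{current} and \ref{transp}. A loss of growth at one complex point produces a holomorphic family of solutions carrying a current, and the Schwarz lemma transfers this current to the selfadjoint system.

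Section 1 collects estimates for $\zeta$ with values in a half-plane. Theorem \ref{main} is proved in Section 2, discussed in Section 3 and applied in Section 4. Theorems \ref{order} and \ref{string} are proved in Sections 5 and 6, and Section 7 treats examples of strings.

Matrix norms are operator norms, and $C$ denotes various constants. We use the following facts \cite[Theorem 4.1.9]{Ho}. A sequence of subharmonic functions $f_n$ on $\C$, locally uniformly bounded above, either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{loc}$ to a subharmonic $f$. Along that subsequence, $\limsup\sup_K(f_n-u)\le\sup_K(f-u)$ for compact $K$ and continuous $u$ (Hartogs' lemma). In particular, convergence a.e.\ to a finite limit implies convergence in $L^1_{loc}$.

\section{Estimates in a half-plane}

The \emph{flux} $[Y]=2\Im(y_1\bar y_2)$ is positive exactly when $Y\in\C_+$. Solutions of (\ref{can}) satisfy
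\begin{equation}\label{flux}
d[Y]=2\Im\zeta\,\langle dH\,Y,Y\rangle .
\end{equation}
The vectors $e_\pm=(\pm i,1)^T/\sqrt2$ form an orthonormal basis in which $[\alpha e_++\beta e_-]=|\alpha|^2-|\beta|^2$. Put $A=\langle M(I;\zeta)e_+,e_+\rangle$ and $g(\zeta)=\log|A|$.

\begin{lemma}\label{half}
Let $\zeta,\zeta'$ map $I\cap\supp H$ into a compact set $K\subset\C_+$, with $\dist(\zeta,\zeta')\le\delta$ there. Let $M,M'$ be the corresponding transfer matrices. With $\varepsilon=C_K^{-1}(1+|H|)^{-1}$, the following holds for $Y\ne0$.

(a) $0\le g(\zeta)\le\log\|M\|\le g(\zeta)+\log2$, and $g(\zeta')\le e^\delta g(\zeta)$.

(b) If $[Y]\ge0$ and $MY\in\C_+$, then $\dist(MY,M'Y)\le\delta$.

(c) If $[Y]\ge0$, then $|MY|\ge\frac\varepsilon3\|M\|\,|Y|$.

(d) If $|MY|\ge\frac4\varepsilon|Y|$, then $\dist(MY,i)\le\log\frac4\varepsilon$, and $|\det(MY,X)|\ge\frac\varepsilon4|MY|\,|X|$ whenever $[X]\le0$.
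\end{lemma}

\begin{proof}
By (\ref{flux}), $[Me_+]\ge1$ and $[M^{-1}e_-]\le-1$. Since $\det M=1$, it follows that in the basis $e_\pm$
\[ M=\begin{pmatrix}A&Aw_-\\Aw_+&Aw_+w_-+A^{-1}\end{pmatrix},\qquad |w_\pm|^2\le1-|A|^{-2}. \]
Thus $|A|\ge1$ and no entry exceeds $|A|$ in modulus. This gives the first part of (a).

Let $\tau_0=\tanh(\delta/2)$, and for $|\tau|<1$ define $\zeta^\tau$ by
\[ \frac{\zeta^\tau-\zeta}{\zeta^\tau-\bar\zeta}=\frac\tau{\tau_0}\,\frac{\zeta'-\zeta}{\zeta'-\bar\zeta}. \]
This is a holomorphic family of functions with values in $\C_+$, equal to $\zeta$ at $0$ and to $\zeta'$ at $\tau_0$. The function $g(\zeta^\tau)$ is harmonic and non-negative, so Harnack's inequality completes (a). The Schwarz--Pick lemma gives (b). It also shows that $w_\pm$ move by at most $\delta$ in the hyperbolic metric of the unit disc.

For the constant $\zeta'=i/(10+10|H|)$ we have $\|M'-\mathrm{Id}\|\le e^{1/10}-1$, hence $|w'_\pm|\le1/2$, and we may take $\delta=\log(1+|H|)+C$. Therefore
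\begin{equation}\label{w}
|w_\pm|\le1-\varepsilon .
\end{equation}
For $Y=\alpha e_++\beta e_-$,
\[ MY=A(\alpha+w_-\beta)(e_++w_+e_-)+A^{-1}\beta e_- . \]
If $|\beta|\le|\alpha|$, this gives (c). Under the hypothesis of (d), $|A(\alpha+w_-\beta)|\ge2|Y|/\varepsilon$. Then $MY$ is proportional to $e_++we_-$ with $|w|\le1-\varepsilon/2$, which implies both claims.
\end{proof}

If $\Im\zeta<0$, reflection of the interval shows that the lemma holds for $M^{-1}$. Complex conjugation exchanges the two half-planes and reverses the flux. We use these variants without comment.

For adjacent intervals on which $\zeta$ takes values in $K$, two applications of (c) give
\begin{equation}\label{add}
\tfrac19\varepsilon^2\|M_1\|\,\|M_2\|\le\|M_2M_1\|\le\|M_1\|\,\|M_2\|.
\end{equation}
In the standard basis, $2M_{11}=A(1-w_+)(1-w_-)+A^{-1}$. Hence
\begin{equation}\label{m11}
\log\|M\|=\log^+|M_{11}|+O(\log(2+|H|)).
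\end{equation}

\begin{lemma}\label{crude}
If $\zeta$ is any continuous function with $|\zeta|\le R$, then
\[ \log\|M(I;\zeta)\|\le C_R\log\|M(I;i)\|+\log2 . \]
\end{lemma}

\begin{proof}
The function $\log\|M(I;\zeta+\tau)\|$ is subharmonic in $\tau$ and is $O(|\tau|)$. On the lines $\Im\tau=\pm(R+1)$, Lemma \ref{half}(a) bounds it by
\[ \log2+Cg(i)\big(1+(\Re\tau)^2\big)=\log2+Cg(i)\big(1+(R+1)^2+\Re\tau^2\big). \]
The right side is harmonic. By the Phragm\'en--Lindel\"of principle for a strip, it is a bound at $\tau=0$ as well.
\end{proof}

\section{Proof of Theorem \ref{main}}

It suffices to prove (\ref{weyl}) along a subsequence of an arbitrary subsequence. We therefore pass to subsequences freely, keeping $S$ fixed, and often omit the index $n$. By (\ref{scale}), the number $\varepsilon$ of Lemma \ref{half} is $e^{-o(N)}$. Homogeneity and Lemma \ref{half}(c),(d) give, for large $n$,
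\begin{equation}\label{nd}
\dist(m_n^\pm(t),i)\le\log(1+|H_n|)+C\qquad\text{if }\min S<t<\max S.
\end{equation}

\subsection{The expected growth}
Fix a countable dense set of \emph{nodes} in $[0,1]$, including $0$ and $1$. The other nodes are chosen to avoid the atoms of all $H_n$, the midpoints of gaps, the exceptional set in the definition of $\kappa$, and the points with $\kappa(\{t\}\times\R)>0$. Intervals denoted by $I$ in this section have nodes as endpoints.

Call $I$ \emph{definite} at $z$ if $\Im\zeta_z$ is strictly positive on $I\cap S$, or strictly negative there. This is an open condition on $z$. By Lemmas \ref{half}(a) and \ref{crude} and normality of bounded families of harmonic functions, we may assume that for all $I$ the limits
\[ \gamma(I,\lambda)=\lim\frac{\log\|M(I;\lambda)\|}N,\qquad u(I,z)=\lim\frac{\log\|M(I;\zeta_z)\|}N \]
exist locally uniformly, the first for $\lambda\notin\R$ and the second where $I$ is definite. By (\ref{add}), both are additive under subdivision of $I$. Put $\omega(I)=\gamma(I,i)$. For bounded $\lambda$ and $z$, both limits lie between $0$ and $C\omega(I)$.

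Let $Z$ be the set of $z$ such that all zeros of $\Im\zeta_z$ are simple and none of them is a node, an endpoint of a component of $\R\setminus S$, or a jump of $\omega$. A jump is a point $t$ with $\inf\{\omega(I):t\in\operatorname{int}I\}>0$. The set $Z$ has full measure. Indeed, each of the countably many forbidden points excludes a line, and a multiple zero occurs only when $z$ is a critical value of the planar $C^1$ map
\[ z(t,E)=\frac{E+W(t)}{c(t)},\qquad t\in[0,1],\ E\in\R, \]
to which Sard's theorem applies. For $z\in Z$ there are finitely many zeros, and they have neighbourhoods of arbitrarily small total $\omega$.

For $z\in Z$ let $V(I,z)$ be the supremum of $\sum u(I_j,z)$ over finite families of non-overlapping definite intervals $I_j\subset I$. It is additive in $I$, is at most $C\omega(I)$, and equals $u$ on definite intervals. Split $I$ into definite intervals and small neighbourhoods of the zeros. Then (\ref{add}) and Lemma \ref{crude} give
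\begin{equation}\label{upper}
\sup_{[s,t]\subset I}\log\|M([s,t];\zeta_z)\|\le NV(I,z)+o(N).
\end{equation}

\begin{lemma}\label{lapl}
The distribution $\frac1{2\pi}\Delta V([0,1],\cdot)$ is the image of $\kappa$ under $z(t,E)$.
\end{lemma}

\begin{proof}
First, $N^{-1}\log|M(I;\cdot)_{11}|\to\gamma(I,\cdot)$ in $L^1_{loc}$. If $\omega(I)>0$, this follows from (\ref{m11}). If $\omega(I)=0$, these subharmonic functions vanish at the origin and are locally bounded above by $o(1)$, so they tend to zero. Hence $\frac1{2\pi}\Delta\gamma(I,\cdot)=\kappa(I\times\cdot)$.

Take partitions of $[0,1]$ into intervals $I_j\ni t_j$ with mesh tending to zero, and let $z\in Z$. Outside a fixed neighbourhood of the zeros of $\Im\zeta_z$, Lemma \ref{half}(a) gives $\gamma(I_j,\zeta_z(t_j))=(1+o(1))V(I_j,z)$ uniformly in $j$. The remaining terms on both sides are at most $C\omega(I_j)$, and their sum can be made arbitrarily small. Thus
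\begin{equation}\label{riem}
\sum_j\gamma(I_j,\zeta_z(t_j))\longrightarrow V([0,1],z)
\end{equation}
locally boundedly on $Z$. Apply $\frac1{2\pi}\Delta$ and integrate against a test function $f$. The left side becomes $\sum_j\int_{I_j\times\R}f(z(t_j,E))\,d\kappa$, which tends to the right side of (\ref{weyl}).
\end{proof}

It remains to show that $N^{-1}\log|F|\to V([0,1],\cdot)$ a.e.

\subsection{Loss of growth at a turning point}
For $z\in Z$, the \emph{turning points} are the zeros of $\Im\zeta_z$ in $S$, together with the midpoints of the gaps at whose ends $\Im\zeta_z$ has opposite signs. They are finite in number, and an interval containing none of them is definite. A turning point in $S$ is a two-sided limit point of $S$. Hence each open interval into which the turning points cut $(0,1)$ meets $S$. A turning point is \emph{descending} if the sign changes from plus to minus.

For $I=[a,b]$, let $Y^-(t,z)$ and $Y^+(t,z)$ solve (\ref{can}) with $\zeta=\zeta_z$. Their initial values $Y^-(a,z)$ and $Y^+(b,z)$ are unit vectors, independent of $z$, representing $m^-(a)$ and $m^+(b)$. The determinant $F_I(z)=\det(Y^-,Y^+)$ is entire and does not depend on $t$. We may assume that for each $I$
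\[ N^{-1}\log|F_I|\to f_I \]
a.e.\ and in $L^1_{loc}$ with $f_I$ subharmonic, or locally uniformly with $f_I\equiv-\infty$.

\begin{lemma}\label{current}
Let $z_0\in Z$. Suppose that $I=[a,b]$ contains exactly one turning point $t_0$, that it is descending, and that $f_I(z_0)<V(I,z_0)$. Then there are nodes $a'<t_0<b'$ in $I$ and a closed disc $D$ centred at $z_0$ such that, for large $n$ and all $z\in D$, the intervals $[a,a']$ and $[b',b]$ are definite and
\begin{gather}
\dist\big(Y^-(b',z),Y^+(b',z)\big)\le1,\label{close}\\
Y^-(t,z)\in\C_+\quad\text{for }a'\le t\le b'.\label{pos}
\end{gather}
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $f_I(z_0)<V(I,z_0)-5\delta$. By Lemma \ref{crude}, we can take $a',b'\in(\min S,\max S)$ so close to $t_0$ that $V([a',b'],z_0)\le\delta$ and
\[ \|M([a',b'];\zeta_z)\|\le e^{\delta N}\qquad(|z-z_0|\le1,\ n\text{ large}). \]
We also arrange that $[a',b']$ lies in a gap, or that $\partial_t\Im\zeta_{z_0}<0$ on it. This property, and the signs of $\Im\zeta_z$ on $[a,a']\cap S$ and $[b',b]\cap S$, persist on a small disc $D$.

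The function $u(z)=u([a,a'],z)+u([b',b],z)$ is continuous on $D$, and $f_I(z_0)<u(z_0)-4\delta$. Since $f_I$ is upper semicontinuous, we can shrink $D$ so that this inequality holds throughout $D$. By Hartogs' lemma, for large $n$,
\[ |F_I(z)|\le e^{N(u(z)-3\delta)}\qquad\text{for \emph{every} }z\in D. \]
Apply Lemma \ref{half}(c) forwards on $[a,a']$ and backwards on $[b',b]$, and use $\|M^{-1}\|=\|M\|$ on $[a',b']$. This gives
\[ |Y^-(b',z)|\,|Y^+(b',z)|\ge e^{N(u(z)-2\delta)} . \]
So the spherical distance between $Y^-(b',z)$ and $Y^+(b',z)$ is $O(e^{-\delta N})$.

By Lemma \ref{half}(b), $Y^+(b',z)$ is within bounded hyperbolic distance of $m^+(b')$. By (\ref{nd}), it lies in $\C_+$ at spherical distance at least $e^{-o(N)}$ from the boundary. This proves (\ref{close}), and in particular $[Y^-(b',z)]>0$. Likewise $Y^-(a',z)$ is within bounded distance of $m^-(a')$, so $[Y^-(a',z)]>0$. By (\ref{flux}), the flux on $[a',b']$ is first non-decreasing and then non-increasing. It is therefore positive on the whole interval.
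\end{proof}

\subsection{Passing to real energies}

\begin{lemma}\label{transp}
Under the assumptions of Lemma \ref{current}, the sequence $H_n$ is not opaque.
\end{lemma}

\begin{proof}
If $t_0$ lies in a gap, then $M([s,t];E)=\mathrm{Id}$ and $m^\pm$, $Y^\pm$ are constant on $[a',b']$. Transparency follows from (\ref{close}) and Lemma \ref{half}(b).

Let $t_0\in S$, so that $E_0=\zeta_{z_0}(t_0)$ is real. Let $D'$ be the closed disc concentric with $D$ of half the radius. By (\ref{pos}) and the Schwarz--Pick lemma,
\begin{equation}\label{lip}
\dist\big(Y^-(t,z),Y^-(t,z')\big)\le C|z-z'|,\qquad z,z'\in D',\ t\in[a',b'],
\end{equation}
with $C$ \emph{independent of $n$}. Pick $z_1,z_2\in D'$ with $\Im\zeta_{z_1}(t_0)>0>\Im\zeta_{z_2}(t_0)$. Choose closed intervals $U\subset(a',b')$ around $t_0$ and $B$ around $E_0$ so small that these inequalities hold on $U$ and $z(U\times B)\subset D'$.

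Let $s\le t$ in $U$. On $[a,s]\cap S$ the function $\zeta_{z_1}$ stays in a fixed compact subset of $\C_+$. So $\dist(Y^-(s,z_1),m^-(s))\le C$ by Lemma \ref{half}(b). Similarly, $\dist(Y^+(t,z_2),m^+(t))\le C$. The matrix $M([t,b'];\zeta_{z_2})^{-1}$ maps $\C_+$ into itself, so (\ref{close}) gives $\dist(Y^-(t,z_2),Y^+(t,z_2))\le1$. For $E\in B$ put
\[ P(t)=Y^-(t,z(t,E)). \]
Together with (\ref{lip}), these estimates show that
\begin{equation}\label{leads}
\dist(P(s),m^-(s))\le C,\qquad\dist(P(t),m^+(t))\le C .
\end{equation}

We claim that $P$ nearly solves the selfadjoint equation:
\begin{equation}\label{follow}
\dist\big(M([s,t];E)P(s),P(t)\big)\le C(t-s).
\end{equation}
Fix $n$ and take a partition $s=s_0<\dots<s_k=t$ of mesh $h$. On $[s_j,s_{j+1}]$ we have $|\zeta_{z(s_j,E)}-E|\le Ch$. The two corresponding transfer matrices thus differ by $O_n(h\sigma_j)$, where $\sigma_j=\tr H_n([s_j,s_{j+1}])$. For fixed $n$, the points in (\ref{pos}) stay in a compact subset of $\C_+$. Hence
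\[ \dist\big(M([s_j,s_{j+1}];E)P(s_j),\ Y^-(s_{j+1},z(s_j,E))\big)=O_n(h\sigma_j). \]
By (\ref{lip}), the second point here is within $C(s_{j+1}-s_j)$ of $P(s_{j+1})$. Transfer matrices at the real energy $E$ are isometries of $\C_+$, so the errors add up to at most $C(t-s)+O_n(h)$. Letting $h\to0$ proves (\ref{follow}). Now (\ref{leads}) and (\ref{follow}) give transparency on $U\times B$.
\end{proof}

\subsection{Several turning points}

\begin{proposition}\label{full}
If $H_n$ is homogeneous and opaque, then along a subsequence, for a.e.\ $z$ and every node $t$,
\begin{gather*}
N^{-1}\log|M([0,t];\zeta_z)p_0|\to V([0,t],z),\\
N^{-1}\log|M([t,1];\zeta_z)^{-1}p_1|\to V([t,1],z),
\end{gather*}
and $N^{-1}\log|F(z)|\to V([0,1],z)$.
\end{proposition}

\begin{proof}
By Lemmas \ref{current} and \ref{transp}, $f_I(z)\ge V(I,z)$ whenever $z\in Z$ and $I$ contains a single turning point, which is descending. Since $|F_I|\le\|M(I;\zeta_z)\|$, (\ref{upper}) shows that for a.e.\ $z$ and all such $I$
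\begin{equation}\label{one}
\log\|M(I;\zeta_z)\|=NV(I,z)+o(N).
\end{equation}
The same argument for $\bar c,\overline W,\bar z$ gives (\ref{one}) for ascending turning points. Fix such a $z$ and omit it from the notation. Let $t_1<\dots<t_k$ be the turning points, $t_0=0$, and $Y(t)=M([0,t])p_0$.

For nodes $t<t_1$ the first assertion follows from Lemma \ref{half}(c), because $[p_0]=0$. Suppose it holds for nodes to the left of $t_j$. Let $b>t_j$ be a node with no turning point in $(t_j,b]$. By homogeneity and Lemma \ref{half}(a), there are nodes $t_{j-1}<a<a'<t_j$ with $V([a,a'])>0$. Let $X$ be a unit vector most contracted by $M([a,b])$. By (\ref{one}),
\[ |M([a,a'])X|\le\frac{\|M([a',b])\|}{\|M([a,b])\|}\to0 . \]
Write $Y(a)=\alpha X^\perp+\beta X$, with $X^\perp$ a unit vector orthogonal to $X$. Then
\[ |Y(a')|\le|\alpha|\,\|M([a,a'])\|+o(|Y(a)|). \]
By the induction hypothesis, the left side is $|Y(a)|\,\|M([a,a'])\|e^{o(N)}$, which is exponentially larger than $|Y(a)|$. Hence $|\alpha|\ge e^{-o(N)}|Y(a)|$. Since $|Y(b)|\ge|\alpha|\,\|M([a,b])\|$, the first assertion at $b$ follows from (\ref{one}) and (\ref{upper}). The second assertion is proved in the same way from the right.

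Finally, choose a definite interval $[a,1]$ with $V([a,1])>0$. The solution $Y$ grows exponentially across it. Lemma \ref{half}(d) with $X=p_1$ gives $e^{-o(N)}|Y(1)|\le|F|\le|Y(1)|$.
\end{proof}

Thus $N^{-1}\log|F|\to V([0,1],\cdot)$ in $L^1_{loc}$. Taking Laplacians and using Lemma \ref{lapl} proves Theorem \ref{main}. \hfill$\Box$

\section{Comments on Theorem \ref{main}}

\subsection{A test for opacity}
Growth of the transfer matrix near the real axis rules out transparency.

\begin{lemma}\label{test}
Let a homogeneous sequence be transparent on $I\times B$. If $[s,t]\subset\operatorname{int}I$ and $E\in\operatorname{int}B$, then along the corresponding subsequence
\[ \limsup_nN_n^{-1}\log\|M_n([s,t];E+i\eta)\|=O(\eta),\qquad\eta\downarrow0 . \]
\end{lemma}

\begin{proof}
Transparency forces $I\subset[\min S,\max S]$, since outside this interval one of $m^\pm$ is real. For real unimodular $M$ we have $2\log\|M\|=\dist(Mi,i)$. So (\ref{nd}) gives $\log\|M_n([s,t];\cdot)\|=o(N_n)$ uniformly on $B$. By Lemma \ref{crude}, this subharmonic function is $O(N_n)$ on the upper half-disc with diameter $B$. The harmonic measure of the semicircle at $E+i\eta$ is $O(\eta)$.
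\end{proof}

\subsection{Homogeneity}
This assumption serves to separate turning points from one another. With only one turning point it can be dropped.

\begin{proposition}\label{mono}
Let $H_n=r_nH$ and $W=0$. If $\arg c$ is monotone with total variation at most $\pi$, then Theorem \ref{main} holds without homogeneity.
\end{proposition}

\begin{proof}
Put $t_-=\sup\{t:H((0,t))p_0=0\}$ and $t_+=\inf\{t:H((t,1))p_1=0\}$. By (\ref{scale}), $t_-<t_+$. Delete the part of $H$ outside $[t_-,t_+]$ and use this interval as $S$. The deleted transfer matrices have norm $O(r_n)$ and fix $p_0$ and $p_1$ respectively. So $F$, $\gamma$, and $m^\pm$ on $(t_-,t_+)$ are unchanged.

For $t_-<t<t_+$, the points $m_n^\pm(t)$ are values at $ir_n$ of fixed holomorphic self-maps of $\C_+$. This gives (\ref{nd}), which is the only consequence of homogeneity used before Proposition \ref{full}. For a.e.\ $z$ there is at most one turning point. If there is none, use Lemma \ref{half}(c),(d). If there is one, apply Lemmas \ref{current} and \ref{transp} to $I=[0,1]$, for which $|F_I|=|F|$.
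\end{proof}

\subsection{What is not proved}
Opacity is sufficient for Weyl's law, and we do not claim that it is necessary. We do not describe the spectrum of a general transparent system. Merely continuous coefficients, and systems of dimension greater than two, are not covered.

\section{Applications}

\subsection{A Krein--de Branges formula for complex Hamiltonians}

\begin{corollary}
Let $H=h(t)\,dt$ and $W=0$. Suppose that at a dense set of points the one-sided limits of $h$ exist, are positive definite, and are not proportional. Then for every $c$
\[ \frac{\log|F(rz)|}r\longrightarrow\int_0^1\Big|\Im\Big(z\sqrt{\det(c(t)h(t))}\Big)\Big|\,dt\quad\text{in }L^1_{loc}, \]
and the number of eigenvalues in $|z|<r$ is asymptotic to $\frac{2r}\pi\int_0^1|\det(ch)|^{1/2}dt$.
\end{corollary}

\begin{proof}
Take $H_n=r_nH$, $N_n=r_n$. By the classical formula \cite{dB}, $\gamma(I,\lambda)=|\Im\lambda|\int_I\sqrt{\det h}$. So the sequence is homogeneous, and (\ref{riem}) identifies $V$ with the stated limit. Opacity was needed only to exclude (\ref{pos}), which we now do directly.

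Take one of the given points $t$ so close to $t_0$ that the line $\Im\zeta_z(t)=0$ cuts $D$ in two. Let $\phi_\pm\in\C_+$ be the eigendirection of $Jh(t\pm0)$. As the limits are not proportional, $\phi_+\ne\phi_-$. For fixed $\ell$,
\[ M_n([t-\ell/r_n,t];\zeta_z)\to\exp\big(-\ell\zeta_z(t)Jh(t-0)\big). \]
If $\Im\zeta_z(t)>0$, the image of $\C_+$ under this limit shrinks to $\phi_-$ as $\ell\to\infty$. Thus (\ref{pos}) implies $Y^-(t,z)\to\phi_-$ on one part of $D$. Going backwards from $t+\ell/r_n$, we get $Y^-(t,z)\to\phi_+$ on the other part. This is impossible for a normal family of holomorphic functions.
\end{proof}

\subsection{Ergodic Jacobi matrices}
Let $q_k$ be a bounded real stationary ergodic sequence. Let $\mathcal L$ and $\mathcal N$ be the Lyapunov exponent and the density of states measure of the discrete Schr\"odinger operator with potential $q$.

\begin{corollary}
Suppose that $\mathcal L$ does not vanish identically on any real interval. Then almost surely, for every $W$, the normalized eigenvalue counting measure of
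\[ u_{k+1}+u_{k-1}+\big(q_k+W(k/n)\big)u_k=zu_k,\qquad u_0=u_n=0, \]
tends to the convolution of $\mathcal N$ with the image of $dt$ under $W$.
\end{corollary}

\begin{proof}
Take $c=1$, $N_n=n$, and let $M_n(I;\zeta)$ be the ordered product over $k/n\in I$, $0<k<n$, of
\[ \begin{pmatrix}\zeta(k/n)-q_k&-1\\1&0\end{pmatrix}=\begin{pmatrix}1&\zeta(k/n)\\0&1\end{pmatrix}\begin{pmatrix}-q_k&-1\\1&0\end{pmatrix}. \]
The first factor is the transfer matrix of the atom $\operatorname{diag}(0,1)$. The second is real, unimodular and independent of $\zeta$, so it preserves the flux.

Inserting such factors affects Sections 1, 2 and Lemma \ref{test} only where $M(I;0)=\mathrm{Id}$ was used. This happened in the proof of (\ref{w}), and in the case $\omega(I)=0$ of Lemma \ref{lapl}. Here (\ref{w}) holds with $\varepsilon$ independent of $n$. Indeed, for $\zeta$ in a compact subset of $\C_+$, the maps $m\mapsto\zeta-q_k-1/m$ keep the orbit of $i$ in a compact subset of $\C_+$, and their inverses keep the orbit of $-i$ in a compact subset of $\C_-$.

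By the subadditive ergodic theorem and (\ref{add}), almost surely $\gamma(I,\lambda)=|I|\mathcal L(\lambda)>0$ for $\lambda\notin\R$. So the sequence is homogeneous and $\omega(I)=0$ does not occur. The Thouless formula $\mathcal L(\lambda)=\int\log|\lambda-E|\,d\mathcal N(E)$ gives $\kappa=dt\times\mathcal N$ and $\mathcal L(E+i0)=\mathcal L(E)$. By Lemma \ref{test}, transparency would make $\mathcal L$ vanish on an interval.
\end{proof}

The hypothesis holds for every aperiodic potential with finitely many values \cite{Ko}. It also holds whenever the spectrum is nowhere dense, hence for the almost Mathieu potential at all irrational frequencies and non-zero couplings \cite{AJ}. The case $q=0$, which it excludes, is studied in \cite{Sh}.

\section{Proof of Theorem \ref{order}}

\subsection{The asymptotics}

\begin{lemma}\label{gap}
For a string, $r_nH$ is not transparent on any interval disjoint from $S=\supp\mu$.
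\end{lemma}

\begin{proof}
Outside $[\min S,\max S]$ one of $m^\pm$ is real. In a gap $(\alpha,\beta)$ we have $m^-=1-\alpha+u(\alpha)/u'(\alpha+0)$, where $u$ solves $-du'=ir_nu\,d\mu$ with the boundary condition at $0$. Integration by parts gives
\[ \overline{u(\alpha)}\,u'(\alpha+0)=\int_0^\alpha|u'|^2dt-ir_n\int_{(0,\alpha]}|u|^2d\mu . \]
For small $\eta>0$ the mass $\mu_\eta=\mu([\alpha-\eta,\alpha])$ is positive, and
\[ |u(\alpha)|^2\le2\eta\int_0^\alpha|u'|^2dt+\frac2{\mu_\eta}\int_{(0,\alpha]}|u|^2d\mu\le\Big(2\eta+\frac2{r_n\mu_\eta}\Big)|u(\alpha)u'(\alpha+0)| . \]
So $m_n^-\to1-\alpha$. Likewise $m_n^+\to1-\beta$. These are distinct real points, hence $\dist(m_n^-,m_n^+)\to\infty$.
\end{proof}

Take any $r_n\to\infty$, and put $H_n=r_nH$, $N_n=r_n^\rho$. The entry $M(I;\lambda)_{11}$ is a real entire function of Cartwright class equal to $1$ at the origin. It is therefore the product $\prod(1-\lambda/\lambda_k)$ over its zeros. The asymptotics of canonical products \cite[Chapter I]{Le} and (\ref{m11}) give
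\begin{equation}\label{gam}
\gamma(I,\lambda)=\frac\pi{\sin\pi\rho}\big(\nu_+(I)\Re(-\lambda)^\rho+\nu_-(I)\Re\lambda^\rho\big).
\end{equation}
Thus (\ref{scale}) holds and the sequence is homogeneous. Its density of states is $d\nu_\pm(t)\,d|E|^\rho$ on $\pm E>0$. For $\pm E>0$,
\[ \gamma(I,E+i0)=\frac{\pi|E|^\rho}{\sin\pi\rho}\big(\nu_\pm(I)\cos\pi\rho+\nu_\mp(I)\big). \]
Under either assumption of part 1, this is positive whenever the interior of $I$ meets $S$. By Lemmas \ref{test} and \ref{gap}, the sequence is opaque.

The counting formula now follows from Theorem \ref{main}, since the limit measure does not charge the boundary of the sector. By Proposition \ref{full}, (\ref{riem}) and (\ref{gam}), $r^{-\rho}\log|F(rz)|$ converges in $L^1_{loc}$ to $|z|^\rho$ times the stated indicator. This is completely regular growth.

\subsection{Sharpness}
The uniform string obeys a local Weyl law of order $1/2$ with $d\nu_+=dt/\pi$. For $c=(1+it)^{-4}$, the function
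\[ u=(1+it)\sin\frac{\sqrt z\,t}{1+it} \]
solves $-u''=zcu$. The Dirichlet eigenvalues are therefore $2i\pi^2k^2$, $k\ge1$. Their number in $|z|<r$ is asymptotic to $\sqrt r/(\pi\sqrt2)$, whereas the formula predicts $\sqrt r/4$.

For $H=\mathrm{Id}\,dt$ we have $\rho=1$, $\nu_+=\nu_-$ and $M=\exp(-zJ\int c)$. The density of eigenvalues is $\frac2\pi|\int c|$, whereas the formula predicts $\frac2\pi\int|c|$. \hfill$\Box$

\section{Proof of Theorem \ref{string}}

In the first case, opacity and homogeneity were proved in Section 5. In the second, opacity follows from Lemma \ref{gap}, because transparency passes to subintervals.

Let $K$ be the Green operator of the selfadjoint string in $L^2(\mu)$. It is compact and injective. The root functions in question are those of $T=Kc$. Since $T^*=\bar cK$ is similar to $K\bar c$, the complex conjugate of $T$, it suffices to treat $T^*$. Let $f$ be orthogonal to all root vectors of $T^*$. The restriction of $T$ to their orthogonal complement is quasinilpotent \cite[Chapter I]{GK}, so $(1-\lambda T)^{-1}f$ is entire.

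By homogeneity $S$ has no isolated points. So the two-sided limit points of $S$ that are not atoms are dense in $S$. Fix such a point $t$ and make it a node. Consider the entire function
\[ \Phi(\lambda)=\big(T(1-\lambda T)^{-1}f\big)(t)=\int G(t,s;\lambda)c(s)f(s)\,d\mu(s). \]
Up to a constant factor, $G=u_0(\min(s,t))\,u_1(\max(s,t))/F(\lambda)$, where $u_j=\xi^TY_j$ and $Y_j$ is the solution with $Y_j(j)=p_j$. Thus $\Phi$ is a quotient of functions of exponential type, and is itself of exponential type.

We claim that every sequence $r_n\to\infty$ has a subsequence along which
\begin{equation}\label{poly}
\Phi(r_nz)=O(r_n^2)\qquad\text{for a.e. }z .
\end{equation}
Take $z\in Z$ as in Proposition \ref{full}, whose proof does not use the density of states. Let, say, $\Im\zeta_z(t)>0$. Choose nodes $a<a'<t$ such that $[a,t]$ is definite and $V$ is positive on both $[a,a']$ and $[a',t]$.

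By (\ref{upper}) and Proposition \ref{full}, $|Y_0(s)|\le|Y_0(t)|$ for all $s\le a'$ and large $n$. By Lemma \ref{half}(d), the flux of $Y_0$ is positive at $a'$, and so on $[a',t]$. Lemma \ref{half}(c) then gives $|Y_0(s)|\le Cr_n|Y_0(t)|$ on $[a',t]$. Symmetrically, $[Y_1(t)]<0$ and $|Y_1(s)|\le Cr_n|Y_1(t)|$ for $s\ge t$. Finally, Lemma \ref{half}(d) gives
\[ |Y_0(t)|\,|Y_1(t)|\le Cr_n|F(r_nz)| . \]
Hence $\sup_s|G(t,s;r_nz)|=O(r_n^2)$, which proves (\ref{poly}).

Suppose that $\Phi$ is not a polynomial, and let $\ell(r)=\log\max_{|\lambda|=r}|\Phi|$. Then $\ell(r)/\log r\to\infty$. Since $\ell(r)=O(r)$, there are $r_n\to\infty$ with $\ell(2r_n)\le4\ell(r_n)$. The subharmonic functions $\log^+|\Phi(r_nz)|/\ell(r_n)$ are at most $4$ in $|z|\le2$, and by (\ref{poly}) a subsequence of them tends to zero a.e. But each equals $1$ somewhere on the unit circle. This contradicts the sub-mean value inequality.

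So $\Phi$ is a polynomial, of degree at most $2$ by (\ref{poly}). Its coefficient of $\lambda^3$ is $(T^4f)(t)$. The continuous function $T^4f$ therefore vanishes on a dense subset of $S$. As $T$ is injective, $f=0$. \hfill$\Box$

\section{Comments on Theorems \ref{order} and \ref{string} and applications}

\subsection{Self-similar strings}
Let $\mu$ be a self-similar probability measure other than Lebesgue measure, generated by at least two increasing similarities of $[0,1]$ into itself with non-overlapping images, ratios $a_j$ and weights $\pi_j$. Define $\rho$ by $\sum(a_j\pi_j)^\rho=1$. The Cauchy--Schwarz inequality gives $\rho<1/2$.

If the numbers $\log(a_j\pi_j)$ do not lie in a lattice, the selfadjoint counting function is asymptotic to $Cr^\rho$ with $C>0$ \cite{SV}. Applying this to each cell gives a local Weyl law, with $\nu_+$ a multiple of the self-similar measure with weights $(a_j\pi_j)^\rho$. So Theorems \ref{order} and \ref{string} apply.

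If the images do not cover $[0,1]$, no arithmetic condition is needed. The support is nowhere dense, and the string is homogeneous because every open interval meeting the support contains a scaled copy of it. So Theorems \ref{main} and \ref{string} apply.

\subsection{The Cantor string}
Let $\mu$ be the Cantor measure and $n(r)$ its selfadjoint counting function. Self-similarity gives $n(6r)=2n(r)+O(1)$, so $2^{-k}n(6^kE)$ converges uniformly to a function $n_\infty(E)$. For $r_k=6^k$ and $N_k=2^k$, the density of states is $\mu\times dn_\infty$. The measure $dn_\infty$ has no atoms, being the Riesz measure of a non-negative subharmonic function. Hence for every $c$, and $\theta_1,\theta_2$ outside a countable set, the number of eigenvalues with $|z|<r$ and $\theta_1<\arg z<\theta_2$ is
\[ \int_{\theta_1<\arg(1/c)<\theta_2}n\big(|c(t)|r\big)\,d\mu(t)+o(n(r)). \]
For $c=e^{-2\pi it}$, the numbers $\arg z/2\pi$ are distributed according to the Cantor measure itself.

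\subsection{Strings without regularity}
An atom of $\mu$ at $\tau$ also prevents transparency on its neighbourhoods. Crossing it shifts $-u'/u$ by $r_nE\mu(\{\tau\})$. Transparency at two different energies would therefore require $|u'(\tau-0)/u(\tau)|\ge r_n/C$ for the solution defining $m_n^-$. But this ratio is $o(r_n)$, since the string on $(0,\tau)$ has no mass at its endpoint \cite{KK}.

By Lemma \ref{gap} and Proposition \ref{mono}, (\ref{weyl}) thus holds for \emph{every} string with infinite support that is purely atomic or has nowhere dense support. This is so along every sequence with a density of states, provided $W=0$ and $\arg c$ is monotone with variation at most $\pi$.

\begin{thebibliography}{99}
\bibitem{AM} M. S. Agranovich, A. S. Markus, On spectral properties of elliptic pseudo-differential operators far from self-adjoint ones, Z. Anal. Anwend. 8 (1989), 237--260.
\bibitem{AJ} A. Avila, S. Jitomirskaya, The Ten Martini Problem, Ann. of Math. 170 (2009), 303--342.
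\bibitem{BM} W. Bordeaux Montrieux, Loi de Weyl presque s\^ure pour un syst\`eme diff\'erentiel en dimension 1, arXiv:0903.0846.
\bibitem{BMS} W. Bordeaux Montrieux, J. Sj\"ostrand, Almost sure Weyl asymptotics for non-self-adjoint elliptic operators on compact manifolds, arXiv:0903.2937.
\bibitem{dB} L. de Branges, Hilbert Spaces of Entire Functions, Prentice-Hall, 1968.
\bibitem{Da} E. B. Davies, Eigenvalues of an elliptic system, Math. Z. 243 (2003), 719--743.
\bibitem{GK} I. C. Gohberg, M. G. Krein, Introduction to the Theory of Linear Nonselfadjoint Operators, AMS, 1969.
\bibitem{GKh} I. Ya. Goldsheid, B. A. Khoruzhenko, The Thouless formula for random non-Hermitian Jacobi matrices, Israel J. Math. 148 (2005), 331--346.
\bibitem{GS} M. Goldstein, W. Schlag, H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions, Ann. of Math. 154 (2001), 155--203.
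\bibitem{Ha} M. Hager, Instabilit\'e spectrale semiclassique d'op\'erateurs non-autoadjoints II, Ann. Henri Poincar\'e 7 (2006), 1035--1064.
\bibitem{Ho} L. H\"ormander, The Analysis of Linear Partial Differential Operators I, Springer, 1983.
\bibitem{Is} Kh. K. Ishkin, Localization criterion for the spectrum of the Sturm--Liouville operator on a curve, St. Petersburg Math. J. 28 (2017), 37--63.
\bibitem{IR} Kh. K. Ishkin, A. V. Rezbayev, On the Davies formula for the distribution of eigenvalues of a non-self-adjoint differential operator, J. Math. Sci. 252 (2021), 374--383.
\bibitem{KK} I. S. Kac, M. G. Krein, On the spectral functions of the string, Amer. Math. Soc. Transl. (2) 103 (1974), 19--102.
\bibitem{Ko} S. Kotani, Jacobi matrices with random potentials taking finitely many values, Rev. Math. Phys. 1 (1989), 129--133.
\bibitem{LRW} M. Langer, J. Reiffenstein, H. Woracek, Eigenvalue distribution of canonical systems: trace class and sparse spectrum, arXiv:2412.20124.
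\bibitem{Le} B. Ya. Levin, Distribution of Zeros of Entire Functions, AMS, 1980.
\bibitem{Re} C. Remling, The absolutely continuous spectrum of Jacobi matrices, Ann. of Math. 174 (2011), 125--171.
\bibitem{Ro} R. Romanov, Order problem for canonical systems and a conjecture of Valent, Trans. Amer. Math. Soc. 369 (2017), 1061--1078.
\bibitem{Sh} B. Shapiro, The enigma of locally Toeplitz matrices. I. Discrete Schr\"odinger operators with complex potential, arXiv:2611.09301.
\bibitem{SV} M. Solomyak, E. Verbitsky, On a spectral problem related to self-similar measures, Bull. London Math. Soc. 27 (1995), 242--248.
\bibitem{Wi} H. Widom, Eigenvalue distribution of nonselfadjoint Toeplitz matrices and the asymptotics of Toeplitz determinants in the case of nonvanishing index, Oper. Theory Adv. Appl. 48 (1990), 387--421.
\end{thebibliography}

\end{document}
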